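# Dynamics of particle-like wavepackets on an infinite time interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-dimensional nonlinear waves with a general convex dispersion relation and a phase invariant nonlinearity, focusing or defocusing. We prove that a system of small wavepackets with distinct principal wavenumbers remains such a system for all times. After any collisions, every wavepacket keeps its wavenumber, mass and group velocity forever, and if the envelopes are solitons, they remain solitons. We also prove that sums of receding ground states of any size are orbitally stable under a condition on their relative velocities. This covers the cubic fractional Schrödinger equation. Neither Galilean invariance, integrability nor spectral information is used. The proofs rest on a monotonicity property of the momentum which holds for all times in the presence of arbitrarily small solitons.

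## 1 Introduction

We consider waves in a homogeneous nonlinear medium, governed by the equation
$$i\partial_tu=\omega(D)u-f(|u|^2)u,\qquad D=-i\partial_x,\quad x\in\mathbb R,\tag{1.1}$$
where (i) $u$ is complex valued; (ii) the *dispersion relation* $\omega$ is a general convex function, such as $\xi^2+\xi^4$ or $|\xi|^\alpha$ with $\alpha>1$; (iii) $f$ is real and $f(0)=0$. The cubic coefficient $q=f'(0)$ may have either sign. A *particle-like wavepacket* is a wave
$$\beta\Phi(\beta(x-x_*))e^{ik_*x},\qquad 0<\beta\ll1,$$
with envelope $\Phi$, principal wavenumber $k_*$ and position $x_*$. Its envelope evolves nonlinearly on the time scale $\beta^{-2}$.

Babin and Figotin [1] showed, for a wide class of systems in any dimension, that generic wavepackets behave on this time scale as particles. They keep their wavenumbers, move with their group velocities, pass through each other, and obey an approximate superposition principle. Envelope equations and collision shifts on the same time scale are justified in [13], [6]. It is pointed out in [1] that longer times would require estimates which are uniform in time. Here we prove such estimates for (1.1), and show that *the wavepackets keep their identity forever*.

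Several kinds of long time results are known. For small data, Ifrim and Tataru obtained global control of the distribution of mass among frequencies in the *defocusing* case [10], and extended it to general convex dispersion [12]. In the focusing case, with quadratic dispersion and data of size $\varepsilon$ in $L^2$, their time scale is $\varepsilon^{-8}$ [11]. Their nonlinearities need not be Hamiltonian.

For $\omega=\xi^2$, Martel, Merle and Tsai [14] proved that sums of receding solitary waves are orbitally stable. They assumed a flatness condition on $f$ at zero, which excludes a focusing cubic term. Other results for this dispersion relation rely on integrability [7] or on spectral assumptions [5]. For other dispersion relations single travelling waves are studied in [2], [9], [15]. We know of no stability theorem for their sums on an infinite time interval.

The mechanism and the difficulty can be seen from a physical argument. Let $M$ be the mass and $P$ the momentum. A linear wave with wavenumber $\xi$ crosses the ray $x=\omega'(k)t$ with relative velocity $\omega'(\xi)-\omega'(k)$. It carries $\xi-k$ units of $P-kM$ per unit mass. By convexity these two numbers have the same sign, so the amount of $P-kM$ to the right of the ray can only grow. For $\omega=\xi^2$ this is the monotonicity found in [14].

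A focusing nonlinearity adds a negative flux of order $|u|^4$, and it admits solitons of every small mass $\mu$ and every velocity. If the flux is averaged over a fixed family of rays, one such soliton produces an error $\mu^3/t$, which is not integrable. Hence the ray has to avoid solitons of all sizes, whose positions are unknown.

The main ingredients of our approach are as follows.

- The mass distribution defines a convex function of $k$ with a corner at each soliton. We place the ray where a parabola touches this function from above, and so away from the corners.
- For quadratic $\omega$ the mass current is proportional to the momentum density, and moving the ray to a new touching point costs nothing. For general $\omega$ this is false. We move the ray only at the times $4^n$, by a rule under which a move of length $\Delta$ gains a multiple of $\Delta^2$.
- At each step we identify the scale below which the ray may fail to be clear. All errors of the step are a small fraction of the gains made on that scale at nearby steps. The total loss is then independent of the length of the time interval.

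The energy functional of Section 6 is modelled on [14], and the variational argument on [4]. The idea of adapting a weight to clusters goes back to Graf's work on $N$-body scattering [8]. Touching by parabolas comes from the theory of viscosity solutions, and slowly varying envelopes from [16].

Our class of equations is narrower than that of [1]: they are scalar, one-dimensional and Hamiltonian. Also, the initial positions of the wavepackets are $O(\beta^{-2})$. This is the scale on which [1] describes trajectories and collisions.

In Section 2 we state the results, and in Section 3 the conditions on the equation. Section 4 contains the selection of the ray, and Section 5 the monotonicity theorem. In Section 6 we decouple the conservation laws and treat solitary waves. Wavepackets are treated in Section 7.

## 2 Statement of results

Conditions 3.1 and 3.2 below are assumed throughout. They define the order $\alpha>1$ of $\omega$, a Hölder exponent $\theta$, a finite singular set $\sigma$, and the term *smooth dispersion relation*.

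### 2.1 Wavepackets and ground states

The energy space is $X=H^{\alpha/2}(\mathbb R)$. With $F(s)=\int_0^sf$, the conserved quantities are
$$M=\|u\|_{L^2}^2,\qquad P=\langle Du,u\rangle,\qquad H=\langle\omega(D)u,u\rangle-\int F(|u|^2)\,dx .$$

Fix wavenumbers $k_{*1}<\dots<k_{*N}$ outside $\sigma$, Schwartz functions $\Phi_j$ and a number $x_*>0$. Put $v_j=\omega'(k_{*j})$. A *multi-particle wavepacket* is a function
$$u(0,x)=\sum_{j=1}^N\beta\Phi_j(\beta(x-x_j))e^{ik_{*j}x}+h(x),\qquad |x_j|\le x_*\beta^{-2},\quad\|h\|_X\le\beta^2.\tag{2.1}$$
The positions $x_j$ may be in any order, so the wavepackets may collide.

Let $u_j(t)$ be the part of $u(t)$ with wavenumbers $|\xi-k_{*j}|\le\beta^{1/2}$. We define its envelope $U_j$ and the envelope energy $H_j$ by
$$u_j(t,x)=\beta U_j(t,\beta x)e^{ik_{*j}x},\qquad H_j(U)=\frac12\int\big(\omega''(k_{*j})|U'|^2-q|U|^4\big).$$

For waves of finite size we put
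$$I_v(M_0)=\inf\{H-vP:\ M=M_0\},\qquad \omega^*(v)=\max_\xi(v\xi-\omega(\xi)).$$

**Definition 2.1 (regular pair).** A pair $(v,M_0)$ is *regular* if:

(i) $I_v$ is differentiable at $M_0$, and $\lambda=-I_v'(M_0)>\omega^*(v)$;

(ii) every sequence with $M\to M_0$ and $H-vP\to I_v(M_0)$ has a subsequence which converges in $X$ after translations.

We denote by $\mathcal S(v,M_0)$ the set of minimizers $Q$ for which $|Q|$ attains its maximum at $0$.

By (ii) this set is compact. By (i) all minimizers have the Lagrange multiplier $\lambda$, so $e^{i\lambda t}Q(x-vt)$ solves (1.1). Uniqueness and nondegeneracy of $Q$ are not assumed.

### 2.2 Formulation of the main results

**Theorem 2.2 (wavepacket preservation for all times).** *Let $\omega$ be smooth. There is a constant $C$, and for each $\nu>0$ there is $\beta_0>0$, such that for $\beta<\beta_0$ every solution with data (2.1) has the following properties for all $t\in\mathbb R$.*

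*(i) It is a sum of $N$ wavepackets:*
$$\Big\|u-\sum u_j\Big\|_{L^2}\le C\beta,\qquad\Big\|u-\sum u_j\Big\|_{L^\infty}\le C\beta^{5/4},\qquad\|U_j\|_{H^1}\le C.$$

*(ii) The envelopes satisfy*
$$|M(U_j)-M(\Phi_j)|+|P(U_j)-P(\Phi_j)|\le\nu,\qquad\sum H_j(U_j)\le\sum H_j(\Phi_j)+\nu.$$

*(iii) The wavepackets move with their group velocities:*
$$\int_{|x-x_j-v_jt|\ge\nu(|t|+\beta^{-2})}|u_j|^2dx\le\nu\beta.$$

The wavepackets have size $\beta^{1/2}$ in $L^2$ and $\beta$ in $L^\infty$, so the remainder in (i) is of lower order. The envelopes need not be small, and need not disperse.

**Corollary 2.3 (superposition of soliton wavepackets).** *In Theorem 2.2 let $q>0$ and $\Phi_j(z)=c_j(\omega''(k_{*j})/q)^{1/2}\operatorname{sech}(c_jz)$ with $c_j>0$. For each $\nu>0$ and all small $\beta$ there are real $\gamma_j(t)$, $y_j(t)$ such that, for all $t\in\mathbb R$,*
$$\Big\|u(t)-\sum_j\beta e^{i\gamma_j}\Phi_j(\beta(x-y_j))e^{ik_{*j}x}\Big\|_{L^\infty}\le\nu\beta,\qquad|y_j-x_j-v_jt|\le\nu(|t|+\beta^{-2}).$$

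The next theorem involves no small amplitude.

**Theorem 2.4 (superposition of ground states).** *Let $(v_j,M_j)$ be regular pairs with $v_1<\dots<v_N$, multipliers $\lambda_j$ and sets $\mathcal S_j$. Assume that*
$$v_j<\omega'\Big(\frac{\lambda_{j+1}-\lambda_j}{v_{j+1}-v_j}\Big)<v_{j+1},\qquad1\le j<N.\tag{2.2}$$
*There is a constant $C$, and for each $\epsilon>0$ there is $\eta>0$, with the following property. Suppose that $Q_j\in\mathcal S_j$, $x_{j+1}-x_j\ge1/\eta$ and $\|u(0)-\sum Q_j(\cdot-x_j)\|_X\le\eta$. Then for every $t\ge0$ there are $Q_j^t\in\mathcal S_j$ and $y_j(t)$ with*
$$\Big\|u(t)-\sum Q^t_j(\cdot-y_j(t))\Big\|_X\le\epsilon,\qquad|y_j(t)-x_j-v_jt|\le C+\epsilon t.$$

For $\omega=\xi^2$, (2.2) is the relative speed condition of [14].

**Proposition 2.5 (cubic nonlinearity).** *Let $f(s)=s$. For each $v$, the pair $(v,M_0)$ is regular for all but countably many $M_0>0$. For given $v_1<\dots<v_N$, condition (2.2) holds whenever the masses are small enough.*

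In particular, Theorem 2.4 applies to $i\partial_tu=|D|^\alpha u-|u|^2u$ for every $\alpha>1$.

A weak form of wavenumber preservation holds for arbitrary small data, with no decay assumed.

**Theorem 2.6 (preservation of the spectrum).** *Let $\omega$ be smooth, $h\in X$, and $u^\varepsilon(0)=\varepsilon h$. For every bounded continuous $\varphi$,*
$$\lim_{\varepsilon\to0}\ \sup_{t\in\mathbb R}\Big|\int\varphi(\xi)\big(\varepsilon^{-2}|\hat u^\varepsilon(t,\xi)|^2-|\hat h(\xi)|^2\big)d\xi\Big|=0.$$

These theorems all follow from one estimate. Let $\psi\in C_c^\infty(\mathbb R\setminus\sigma)$ be nonnegative with integral one. Put
$$a(y)=\int_{\omega'(k)<y}\psi(k)\,dk,\qquad b(y)=\int_{\omega'(k)<y}k\psi(k)\,dk,$$
$$M_\psi(t)=\langle a(x/t)u,u\rangle,\qquad J_\psi(t)=\operatorname{Re}\langle(a(x/t)D-b(x/t))u,u\rangle.$$
Thus $J_\psi$ is the average over $k$ of the amount of $P-kM$ to the right of the ray $x=\omega'(k)t$. Let $\zeta\in C_c^\infty$ equal one near an interval containing $\omega'(\operatorname{supp}\psi)$.

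**Theorem 2.7 (monotonicity).** *Let $0<m\le B\le B_0$ and $t_0\ge1$. Suppose that on $[t_0,t_1]$ a solution satisfies $\|u\|_X^2\le B$ and*
$$\|\zeta(x/t)u\|_X^2+|M_\psi(t)-M_\psi(t_0)|+|J_\psi(t)-J_\psi(t_0)|\le m.\tag{2.3}$$
*Then*
$$J_\psi(t_1)\ge J_\psi(t_0)-Cm(m+\delta_0),\qquad\delta_0=\Big(\frac{B}{mt_0^\theta}\Big)^{1/3},$$
*where $C$ depends only on $\omega,f,\psi,\zeta,B_0$. In particular, $C$ does not depend on $t_1$.*

## 3 Conditions and basic estimates

### 3.1 Linear part

**Condition 3.1 (dispersion relation).** The function $\omega\in C^1(\mathbb R)$ is real. Outside a finite set $\sigma$ it is $C^\infty$ and $\omega''>0$. For some $\alpha>1$ and $0<\theta\le1$, and for all $|s|\le1$,
$$\omega(\xi)\ge c|\xi|^\alpha-C,\quad|\omega'(\xi)|\le C\langle\xi\rangle^{\alpha-1},\quad|\omega'(\xi+s)-\omega'(\xi)|\le C|s|^\theta\langle\xi\rangle^{\alpha-1}.$$
We call $\omega$ *smooth* if also $\omega\in C^\infty(\mathbb R)$ and $|\omega^{(n)}|\le C_n\langle\xi\rangle^{\alpha-1}$ for $n\ge1$. In that case we take $\theta=1$.

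Put $\Omega_k(\xi)=\omega(\xi)-\omega(k)-\omega'(k)(\xi-k)$. Locally uniformly in $k\notin\sigma$,
$$c(\xi-k)^2\langle\xi\rangle^{\alpha-2}\le\Omega_k(\xi)\le(\omega'(\xi)-\omega'(k))(\xi-k).\tag{3.1}$$
Suppose that $\Omega(\xi)\ge c\min_j\Omega_{k_j}(\xi)$ for finitely many $k_j\notin\sigma$. Then $\int(s^2+\Omega)^{-1}d\xi\le C/s$ for $0<s\le1$, and the Cauchy–Schwarz inequality gives
$$\|w\|_{L^\infty}^2\le Cs\|w\|_{L^2}^2+Cs^{-1}\langle\Omega(D)w,w\rangle.\tag{3.2}$$

**Lemma 3.1a (commutators).** *Let $g'\in C_c^\infty$, $\ell\ge1$ and $g_\ell(x)=g((x-x_0)/\ell)$. If $p$ is one of $\xi,\omega,\omega',\xi\omega'$, then $[p(D),g_\ell]$ has norm $O(\ell^{-\theta})$ from $X$ to $X^*$. The operator $i[\omega(D),g_\ell]-g_\ell'\omega'(D)$ has norm $O(\ell^{-1-\theta})$ from $H^{r+\alpha-1}$ to $H^r$, for every $r$.*

**Proof.** Put $s=\xi-\xi'$. Up to constant factors, the Fourier kernels have the moduli
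$$|\widehat{g'}(\ell s)|\,\frac{|p(\xi)-p(\xi')|}{|s|},\qquad|\widehat{g'}(\ell s)|\,\Big|\frac{\omega(\xi)-\omega(\xi')}{s}-\omega'(\xi')\Big|.$$
The second factors are bounded by $C|s|^{\theta-1}\langle s\rangle^\alpha\langle\xi'\rangle^\alpha$ and $C|s|^\theta\langle s\rangle^\alpha\langle\xi'\rangle^{\alpha-1}$ respectively. Young's inequality gives both assertions. ∎

For smooth $\omega$ we also use the Weyl calculus with small parameter $1/t$ [17, Chapter 4]. Let $S$ be the class of symbols $s(y,\xi)$ which, with all their derivatives, are $O(\langle\xi\rangle^\alpha)$. Write $[s]=\langle s^w(x/t,D)u,u\rangle$. The sharp Gårding inequality states that, uniformly on bounded subsets of $S$,
$$s\ge0\quad\Longrightarrow\quad[s]\ge-Ct^{-1}\|u\|_X^2.\tag{3.3}$$
Compositions correspond to products of symbols up to an error of the same size, and $it[\omega(D),\Theta(x/t)]$ corresponds in the same way to $\omega'(\xi)\Theta'(y)$.

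### 3.2 Nonlinear part

**Condition 3.2 (nonlinearity).** The function $f\in C^\infty([0,\infty))$ is real, $f(0)=0$, and $F(s)\le C(1+s^p)$ for some $2\le p<1+\alpha$.

The space $X\subset L^\infty$ is an algebra, so (1.1) is locally well posed in $X$, with persistence of regularity. The conservation laws and the Gagliardo–Nirenberg inequality show that solutions are global, and that $\|u(t)\|_X\le C\|u(0)\|_X$ for data in bounded sets. The differential identities below are computed for smooth solutions and extend to $X$ by continuity.

The equation is invariant under $u\mapsto\bar u(-t,-x)$. It is therefore enough to consider $t\ge0$.

## 4 Selection of a ray

This section concerns functions of two real variables. In the application $\tau$ is the logarithm of time and $k$ labels a ray. The functions $\mathcal M$ and $\mathcal G$ are the amounts of $M$ and $P-kM$ to the right of the ray, and $\kappa$ is the positive part of the flux contributed by the linear term.

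Fix $C_0,r_0>0$ and $0<\gamma\le1/3$. Let $n_*\ge4$, $\tau_n=n\ln4$ and $\delta(\tau)=\delta(0)e^{-\gamma\tau}>0$. On $[0,\tau_{n_*}]\times[-r_0,r_0]$ let $\mathcal M,\mathcal G$ be $C^1$, let $\kappa,e\ge0$ be continuous, and let $\varrho=-\partial_k\mathcal M\ge0$. Put $\mu(\tau,k)=\int_{|k'-k|\le\delta}\varrho\,dk'$. We assume, for $|k|\le r_0/2$, that
$$|\partial_k\mathcal G+\partial_\tau\mathcal M+\mathcal M|\le C_0\kappa+e,\tag{4.1}$$
$$\partial_\tau\mathcal G\ge\kappa-C_0\mu^2\varrho-e,\tag{4.2}$$
$$|\partial_\tau\mathcal M|\le C_0(\sqrt{\varrho\kappa}+\kappa)+e,\tag{4.3}$$
and that
$$|\mathcal M|,|\mathcal G|\le m,\qquad\int e\,dk\le\delta,\qquad\delta(0)\le m^3.\tag{4.4}$$
Define the time averages
$$G_n(k)=\frac13\int_{\tau_n}^{\tau_{n+1}}e^{\tau-\tau_n}\mathcal G(\tau,k)\,d\tau.$$

**Lemma 4.1 (uniform loss estimate).** *There are $m_0,C>0$, depending only on $C_0,r_0,\gamma$, such that $m\le m_0$ implies*
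$$G_{n_*-1}(0)\ge G_0(0)-Cm^2.$$

**Proof.** We choose a small $K>0$, and then take $m$ small in terms of $K$. Constants $C$ in this proof do not depend on $K,m,n_*$. Put $R=m/K$ and $\delta_n=\delta(\tau_n)$.

*Step 1: the rays.* The function $g_n(k)=-\int_0^k\mathcal M(\tau_n,k')dk'$ is convex, with $g_n''=\varrho(\tau_n,\cdot)$ and $|g_n'|\le m$. Integrating (4.1) in time, we get
$$G_n=\frac{4g_{n+1}-g_n}3+\Gamma_n,\qquad|\Gamma_n'|\le C\int_{\tau_n}^{\tau_{n+1}}(\kappa+e)\,d\tau.\tag{4.5}$$
Put $f_n=g_n-Kk^2/2$ and $k_{-1}=0$. Let $k_n$ be a point of maximum of
$$f_n(k)-\tfrac K2(k-k_{n-1})^2 .$$
The sign of the derivative shows by induction that $|k_n|\le R$. Put $\Delta_n=k_n-k_{n-1}$ and $B_n(r)=[k_n-r,k_n+r]$.

By maximality, $g_n(k)\le g_n(k_n)+g_n'(k_n)(k-k_n)+K(k-k_n)^2$. Using this at $k_n\pm2r$, together with convexity, we obtain
$$\int_{B_n(r)}\varrho(\tau_n,k)\,dk\le8Kr.\tag{4.6}$$
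The maximality of $k_{n+1}$ and of $k_n$ also gives
$$f_{n+1}(k_{n+1})-f_{n+1}(k_n)\ge\tfrac K2\Delta_{n+1}^2,\qquad f_n(k_{n+1})-f_n(k_n)\le\tfrac K2(2\Delta_{n+1}^2+\Delta_n^2).$$
Hence $V_n=G_n-Kk^2/2=(4f_{n+1}-f_n)/3+\Gamma_n$ satisfies
$$V_n(k_{n+1})-V_n(k_n)\ge\tfrac K6(2\Delta_{n+1}^2-\Delta_n^2)-|\Gamma_n(k_{n+1})-\Gamma_n(k_n)|.\tag{4.7}$$

*Step 2: the increments along a ray.* For $1\le n<n_*$ put $T_n=[\tau_{n-1},\tau_{n+1}]$ and
$$A_n=G_n-G_{n-1},\qquad a_n=A_n(k_n),$$
$$\mu_n(r)=\sup_{\tau\in T_n}\int_{B_n(r)}\varrho\,dk,\qquad\mathcal K_n(r)=\int_{T_n}\int_{B_n(r)}\kappa\,dk\,d\tau.$$
Integration by parts gives $A_n=\int_{T_n}w_n\partial_\tau\mathcal G\,d\tau$. Here $w_n=(e^{\tau-\tau_{n-1}}-1)/3$ on the first half of $T_n$, and $w_n=(4-e^{\tau-\tau_n})/3$ on the second half. These weights are nonnegative, and $w_n+w_{n+1}=1$ on $[\tau_n,\tau_{n+1}]$. By (4.2),
$$\int_{B_n(r)}A_n\,dk\ge\int_{T_n}w_n\int_{B_n(r)}\kappa\,dk\,d\tau-C\mu_n(r+2\delta_n)^3-C\delta_n.\tag{4.8}$$
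The mean of $g_j$ over $B_n(r)$ differs from $g_j(k_n)$ by at most $r\int_{B_n(r)}g_j''$. So (4.5) and (4.6) give
$$\Big|\frac1{2r}\int_{B_n(r)}A_n\,dk-a_n\Big|\le CKr(r+|\Delta_n|+|\Delta_{n+1}|)+C\mathcal K_n(r)+C\delta_n.\tag{4.9}$$

For $R\le r\le4K$, (4.4) and the time integral of (4.2) give
$$\mu_n(r)\le2Kr,\qquad\mathcal K_n(r)\le4mr+Cm^3\le C_1Kr^2.\tag{4.10}$$
By (4.5), (4.8) and (4.9) it follows that, for all admissible $n$,
$$\operatorname*{osc}_{[-R,R]}V_n\le CKR^2,\qquad a_n\ge-CKR^2.\tag{4.11}$$
The second bound cannot be summed over $n$. We improve it by passing to smaller scales.

*Step 3: the scale of a step.* For $1\le n<n_*$ let
$$b_n^2=\Delta_n^2+\Delta_{n+1}^2+\frac{a_n^+}K+\frac{\delta_n^{2/3}}{K^2},$$
with $R^2$ added when $n=1$ or $n=n_*-1$. Put $\rho_n=\max_j2^{-|n-j|}b_j$. Then $\rho_{n\pm1}\le2\rho_n$. Since $|a_n|\le2m$, we have $\rho_n\le K$ for small $m$. Moreover,
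$$\sum\rho_n^2\le2\sum b_n^2\le4\sum\Delta_n^2+\frac2K\sum a_n^++CR^2.\tag{4.12}$$
If $r\ge\rho_n$, then $|\Delta_n|,|\Delta_{n+1}|\le r$, $a_n\le Kr^2$ and $\delta_n\le K^3r^3$.

We claim that there is a constant $A\ge2$, independent of $K$, such that
$$\mu_n(r)\le AKr,\qquad\mathcal K_n(r)\le C_1Kr^2\qquad\text{for }\rho_n\le r\le4K.\tag{4.13}$$
For $r\ge R$ this is (4.10). That settles the indices $n=1$ and $n=n_*-1$. We descend through dyadic ranges of $r$, for all indices at once.

Let $2\le n\le n_*-2$ and $\rho_n\le r\le K$, and suppose that (4.13) is known for all radii at least $2r$. For $|j-n|\le1$ we have $\rho_j\le2r$ and $B_n(2r)\subset B_j(3r)$. Apply (4.8) and (4.9) with index $j$ and radius $3r$. This gives
$$\int_{T_j}w_j\int_{B_j(3r)}\kappa\le6r\,(a_j+CKr^2)+C(4AKr)^3+C\delta_j\le C(1+A^3K^2)Kr^3.$$
The three weights sum to one on $T_n$. If $A^3K^2\le1$, we conclude that
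$$\mathcal K_n(2r)\le CKr^3,\tag{4.14}$$
with $C$ independent of $A$. For $r<R$ and small $m$ this proves the second inequality in (4.13).

For the first inequality, take a cutoff $\chi$ equal to one on $B_n(r)$, supported in $B_n(2r)$, with $|\chi'|\le C/r$. Put $Z=\int\chi^2\varrho=\int(\chi^2)'\mathcal M$. By (4.3),
$$|\partial_\tau Z|\le Z+Cr^{-2}\int_{B_n(2r)}\kappa\,dk+Cr^{-1}\delta_n.$$
By (4.6), $Z(\tau_n)\le16Kr$. Gronwall's inequality and (4.14) give $Z\le C_2Kr$ on $T_n$, with $C_2$ independent of $A$. Taking $A=\max(C_2,2)$, and then $K$ small, closes the induction.

Thus (4.13) is proved. The argument above now gives (4.14) with $r=\rho_n$ for all $2\le n\le n_*-2$.

*Step 4: summation.* For these $n$, use (4.8) and (4.9) with the smaller radius $K\rho_n$. Since $K\rho_n+2\delta_n\le\rho_n\le K$, we get
$$a_n\ge-\frac{C(AK\rho_n)^3+C\delta_n}{K\rho_n}-CK^2\rho_n^2-CK\rho_n^3\ge-CK^2\rho_n^2.$$
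By (4.5) and (4.14), the last term in (4.7) is also at most $CK^2\rho_n^2$ in absolute value. Now
$$V_{n_*-1}(k_{n_*-1})-V_0(k_1)=\sum_{n=1}^{n_*-1}a_n+\sum_{n=1}^{n_*-2}\big(V_n(k_{n+1})-V_n(k_n)\big).$$
We use (4.11) for the terms with $n=1$ or $n=n_*-1$, and the preceding bounds for the others. The right side is then at least
$$\sum a_n^++\frac K6\sum\Delta_n^2-CK^2\sum\rho_n^2-CKR^2.$$
By (4.12), for small $K$ the first two sums absorb the third, up to $CKR^2$. By (4.11) we may replace $k_1$ and $k_{n_*-1}$ by $0$ at the same cost. Since $KR^2=m^2/K$, the lemma is proved. ∎

## 5 Monotonicity of the momentum

### 5.1 Proof of Theorem 2.7

If $m$ or $\delta_0$ is not small, the conclusion follows from (2.3). So assume that both are small. Put
$$\tau=\ln t,\qquad\gamma=\theta/3,\qquad\delta=\Big(\frac B{mt^\theta}\Big)^{1/3},\qquad\ell=\delta t.$$
Then $\ell\ge1$ and $\delta^{-1}\ell^{-\theta}B\le m\delta$.

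Let $k$ range over a small fixed neighborhood of $\operatorname{supp}\psi$. Take a real $\phi\in C_c^\infty(-1,1)$ with $\int\phi^2=1$, and put
$$z=\frac{x/t-\omega'(k)}\delta,\qquad W=\int_{-\infty}^z\phi^2,\qquad w_k=\delta^{-1/2}\phi(z)u.$$
The map $u\mapsto(w_k)$ is bounded from $H^n$ to $L^2(dk;H^n)$ for integer $n$, uniformly in $t$. By interpolation and (2.3), $\int\|w_k\|_X^2dk\le Cm$. Define
$$\mathcal M=\langle Wu,u\rangle-M^0,\qquad\mathcal G=\operatorname{Re}\langle W(D-k)u,u\rangle-P^0+kM^0.$$
Here $M^0$ and $P^0$ are the values at $t_0$ of $M_\psi$ and $\operatorname{Re}\langle a(x/t)Du,u\rangle$.

The functions $W-a$ and $b-a\int k\psi$ are supported where $\zeta=1$. Hence (2.3) gives $|\mathcal M|+|\mathcal G|\le Cm$. Differentiation in $k$ gives
$$\varrho=\omega''(k)\|w_k\|_{L^2}^2,\qquad\partial_k\mathcal G+\mathcal M=-\omega''(k)\langle(D-k)w_k,w_k\rangle.\tag{5.1}$$

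For the time derivatives we use
$$t\partial_xW=\delta^{-1}\phi^2(z),\qquad t\partial_tW=-\delta^{-1}\phi^2(z)\big(\omega'(k)+(1-\gamma)\delta z\big).$$
The nonlinearity does not change the mass density. It adds $\partial_x(sf(s)-F(s))$, with $s=|u|^2$, to the time derivative of the momentum density. With Lemma 3.1a we obtain
$$\partial_\tau\mathcal M=\langle(\omega'(D)-\omega'(k))w_k,w_k\rangle+O(e),\tag{5.2}$$
$$\partial_\tau\mathcal G=2\kappa-\delta^{-1}\int\phi^2(z)\big(sf(s)-F(s)\big)dx+O(e),\tag{5.3}$$
where
$$2\kappa=\langle(\omega'(D)-\omega'(k))(D-k)w_k,w_k\rangle\ge0,\qquad e=\delta\|w_k\|_X^2+m\delta.$$
The first term of $e$ comes from $\delta z$, and the second from the commutators. We have $\int e\,dk\le Cm\delta$.

Let $p=(\omega'(\xi)-\omega'(k))(\xi-k)$. By (3.1),
$$|\omega'(\xi)-\omega'(k)-\omega''(k)(\xi-k)|\le Cp,\qquad|\omega'(\xi)-\omega'(k)|\le C(\sqrt p+p).$$
Together with (5.1) and (5.2), these inequalities give (4.1) and (4.3).

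The nonlinear term in (5.3) is at most $C\mu\|w_k\|_{L^\infty}^2$ in absolute value, where
$$\mu=\int_{|k'-k|\le C\delta}\varrho\,dk'\ge\int_{|z|\le1}|u|^2dx .$$
Apply (3.2) with $s$ a large multiple of $\mu$. The term is then at most $\kappa+C\mu^2\varrho$, which gives (4.2). Thus all the hypotheses of Section 4 except $\delta(0)\le m^3$ hold around each point of $\operatorname{supp}\psi$, after $m,\delta,e$ are multiplied by constants.

Put $\mathcal J=\int\psi\mathcal G\,dk$. The weights in $\mathcal J$ are mollifications of $a$ and $b$ on the scale $\delta$. Hence $\mathcal J=J_\psi+\text{const}+O(m\delta)$. By (4.2),
$$\partial_\tau\mathcal J\ge-Cm^3-Cm\delta.\tag{5.4}$$
Use (5.4) until $\delta$ is so small that (4.4) holds. This takes a $\tau$-interval of length $O(|\ln m|)$ and costs at most $Cm^2+Cm\delta_0$.

If fewer than four steps of length $\ln4$ remain, (5.4) finishes the proof. Otherwise apply Lemma 4.1 to the remaining full steps, around each $k\in\operatorname{supp}\psi$, and integrate against $\psi$. The last time average of $\mathcal J$ is then at least the first one minus $Cm^2$. At the two ends, (5.4) compares these averages with the values of $\mathcal J$ at a cost $Cm^3$. ∎

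### 5.2 Proof of Theorem 2.6

Take $\varepsilon_n\to0$ and $t_n\ge0$. The measures $\varepsilon_n^{-2}|\hat u^{\varepsilon_n}(t_n)|^2d\xi/2\pi$ have bounded moments of order $\alpha$. Along a subsequence they converge, against continuous functions of linear growth, to a measure $\pi$. We must show that $\pi$ equals $\pi_0=|\hat h|^2d\xi/2\pi$.

On bounded time intervals $u^\varepsilon/\varepsilon\to e^{-it\omega(D)}h$ in $X$. So we may assume that $t_n\to\infty$. Theorem 2.7, with $m=B=C\varepsilon_n^2$, gives
$$\varepsilon_n^{-2}J_\psi(t_n)\ge\varepsilon_n^{-2}J_\psi(t_0)-C\varepsilon_n^2-Ct_0^{-1/3}.$$
Put $\varphi(\xi)=\int\psi(k)(\xi-k)^+dk$. Then $a(y)\xi-b(y)\le\varphi(\xi)$, with equality at $y=\omega'(\xi)$. By (3.3), the upper limit of the left side is at most $\int\varphi\,d\pi$.

Along the linear flow, $a(x/t)$ and $b(x/t)$ converge strongly to $a(\omega'(D))$ and $b(\omega'(D))$. So the right side tends to $\int\varphi\,d\pi_0$ as $n\to\infty$ and then $t_0\to\infty$. Since $\psi$ is arbitrary, the continuous function $g(k)=\int(\xi-k)^+d(\pi-\pi_0)$ is nonnegative.

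The two measures have the same mass and momentum. Taylor's formula, the conservation of $H$ and lower semicontinuity give
$$\int\omega''g\,dk=\int\omega\,d(\pi-\pi_0)\le0.$$
Hence $g=0$, and $\pi=\pi_0$. ∎

## 6 Decoupling and the superposition of ground states

### 6.1 Decoupling of the conservation laws

Let $v_j,\lambda_j$ satisfy (2.2). Put $L_j(\xi)=v_j\xi-\lambda_j$, and let $\bar k_j$ be the argument of $\omega'$ in (2.2). Then $L_{j+1}-L_j=(v_{j+1}-v_j)(\xi-\bar k_j)$.

Fix a small $\varsigma>0$. Take weights $\psi_j^\pm$ as in Theorem 2.7, supported in $\bar k_j\pm[\varsigma/2,\varsigma]$, which are mirror images of each other about $\bar k_j$. Put $\psi_j=(\psi_j^++\psi_j^-)/2$, and let $a_j,b_j$ correspond to $\psi_j$. We choose the weights so that $\sqrt{a_j}$ and $\sqrt{1-a_j}$ are smooth.

Take $\zeta_j\in C_c^\infty(v_j,v_{j+1})$ equal to one near $\omega'([\bar k_j-\varsigma,\bar k_j+\varsigma])$, with $0\le\zeta_j\le1$ and $(1-\zeta_j^2)^{1/2}$ smooth. These functions are evaluated at $x/t$. By translation invariance we may use a different origin of $(t,x)$ for each $j$. Define
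$$\mathcal Q(u)=\langle(\omega-L_1)(D)u,u\rangle-\sum_{j<N}(v_{j+1}-v_j)J_{\psi_j},\qquad\mathcal E=\mathcal Q(u)-\int F(|u|^2).$$
We denote the symbol of $\mathcal Q$ by $\omega-L$. Between the $j$-th and $(j+1)$-th waves it equals
$$\omega-L=(1-a_j)(\omega-L_j)+a_j(\omega-L_{j+1})-c_j,\tag{6.1}$$
where
$$0\le c_j=(v_{j+1}-v_j)(\bar k_ja_j-b_j)\le C\varsigma\min(a_j,1-a_j).$$

For an initial time $t_0$ put
$$\mathcal W=\sum_j\|\zeta_ju\|_X^2,\qquad\mathcal D(t)=\mathcal W(t)+\sum_{j,\pm}\Big(\big|M_{\psi_j^\pm}\big|_{t_0}^t\big|+\big|J_{\psi_j^\pm}\big|_{t_0}^t\big|\Big).$$

**Lemma 6.1 (decoupling).** *Suppose that $\mathcal D\le m\le B$ and $\|u\|_X^2\le B\le B_0$ on $[t_0,t]$. Let $\delta_0$ be the largest of the corresponding numbers in Theorem 2.7. Then*
$$\mathcal E(t)\le\mathcal E(t_0)+Cm(m+\delta_0),$$
$$\mathcal D(t)\le C\big[(\mathcal E(t_0)-\mathcal E(t))^++\mathcal W(t)+\mathcal W(t_0)+m(m+\delta_0)\big].$$

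**Proof.** Since $H,P,M$ are conserved, $\mathcal E(t_0)-\mathcal E(t)$ is a combination of the increments of the $J_{\psi_j^\pm}$ with positive coefficients. By Theorem 2.7 each increment is at least $-Cm(m+\delta_0)$. This proves the first inequality, and bounds each increment as required in the second.

Let $\bar k_j\pm\varsigma_j$ be the means of $\psi_j^\pm$. Then $J_{\psi_j^-}-J_{\psi_j^+}=2\varsigma_jM_{\psi_j^\pm}+O(\mathcal W)$ for either sign. This bounds the increments of the masses. ∎

### 6.2 Proof of Theorem 2.4

Here $t_0=0$. The origin for the $j$-th gap is the intersection of the lines $x_j+v_jt$ and $x_{j+1}+v_{j+1}t$. It lies at a time $\le-c/\eta$. We write $o(1)$ for quantities which tend to zero with $\eta$, uniformly in $t\ge0$, when the other parameters are fixed. In particular $\delta_0=o(1)$.

Split $(1-\sum\zeta_j^2)^{1/2}$ into $N$ cutoffs $\chi_j$ with disjoint supports, one for each wave. Put
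$$S_j=H-v_jP+\lambda_jM,\qquad s_j=I_{v_j}(M_j)+\lambda_jM_j .$$
Initially $\mathcal E=\sum s_j+o(1)$, $\mathcal W=o(1)$ and $M(\chi_ju)=M_j+o(1)$.

*Step 1: the energy estimate.* Lemma 3.1a gives
$$\mathcal Q(u)=\sum\mathcal Q(\chi_ju)+\sum\mathcal Q(\zeta_ju)+o(1).$$
By Definition 2.1(i), $\omega-L_j\ge c\langle\xi\rangle^\alpha$. Apply Lemma 3.1a again with the cutoffs $\sqrt{a_j}$ and $\sqrt{1-a_j}$. For small $\varsigma$, (6.1) gives $\mathcal Q(\zeta_ju)\ge c\|\zeta_ju\|_X^2-o(1)$. Also
$$\Big|\int F(|u|^2)-\sum_j\int F(\chi_j^2|u|^2)\Big|\le C\sum_j\int\zeta_j^2|u|^4.$$
So there is $\epsilon_1>0$ such that
$$\mathcal E(t)\ge\sum S_j(\chi_ju)+c\mathcal W-o(1)\quad\text{if }|u(t)|\le\epsilon_1\text{ on }\textstyle\bigcup_j\operatorname{supp}\zeta_j.\tag{6.2}$$

Suppose that this smallness condition holds at time $t$, and that $\mathcal D\le m$ on $[0,t]$. Then $|M(\chi_ju)-M_j|\le Cm+o(1)$. The derivative of $I_{v_j}(M)+\lambda_jM$ vanishes at $M_j$. Hence
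$$S_j(\chi_ju)\ge s_j-m\,\varepsilon(m)-o(1),$$
where $\varepsilon(m)\to0$ as $m\to0$. Combining this with (6.2) and Lemma 6.1, we get
$$\mathcal D(t)\le Cm(m+\varepsilon(m))+o(1)\le m/2,\qquad S_j(\chi_ju)\le s_j+m,\tag{6.3}$$
provided that $m$, and then $\eta$, are small.

Let $\epsilon'>0$ be given. For small $m$, Definition 2.1(ii) shows that $\chi_ju$ is within $\epsilon'/2N$ of a translate of an element of $\mathcal S_j$. Moreover $\|u-\sum\chi_ju\|_X\le C\sqrt m\le\epsilon'/2$.

*Step 2: the positions.* By compactness there are $\epsilon_2,C_3>0$ with the following property: if $Q,Q'\in\mathcal S_j$ and $\|Q-Q'(\cdot-z)\|_{L^2}\le\epsilon_2$, then $|z|\le C_3$. Let $d$ be the distance from the set of velocities to the supports of the $\zeta_j$. Choose $T$ with $C_3/T\le\min(\epsilon,d/2)$. Then choose $\epsilon'\le\epsilon$ small in terms of $T$, and finally choose $m$ and $\eta$ as in Step 1.

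Suppose that $\mathcal D\le m$ on $[0,nT]$. Suppose also that $u(nT)$ is within $\epsilon'$ of a sum of ground states with centers satisfying $|y_j-x_j-v_jnT|\le C_3n$. This is true for $n=0$.

Let $R_j$ be the travelling waves issuing from these ground states at time $nT$. Their centers stay at distance at least $c/\eta$ from each other and from the supports of the $\zeta_l$. By compactness, $\sum R_j$ solves (1.1) up to $o(1)$ in $L^2$. Gronwall's inequality gives
$$\Big\|u-\sum R_j\Big\|_{L^2}\le C_T\epsilon'+o(1)\qquad\text{on }[nT,(n+1)T].$$
Interpolation with the bound in $X$ gives the smallness condition in (6.2). We also have $\|\chi_ju-R_j\|_{L^2}\le\epsilon_2/2$.

By (6.3) and continuity, $\mathcal D\le m$ on the whole of this interval. By Step 1, $u$ stays within $\epsilon'$ of a sum of ground states. Their centers are within $C_3$ of the centers of the $R_j$. This completes the induction, and gives $|y_j(t)-x_j-v_jt|\le C_3+\epsilon t$. ∎

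### 6.3 Proof of Proposition 2.5

Let $\mathcal T$ be the nonnegative quadratic form with symbol $\omega(\xi)-v\xi+\omega^*(v)$. Then
$$\tilde I(M):=I_v(M)+\omega^*(v)M=\inf_{\|w\|_{L^2}=1}\Big(M\mathcal T(w)-\frac{M^2}2\int|w|^4\Big).$$
This function is concave, and hence differentiable outside a countable set.

Test it with $w=s^{1/2}\phi(sx)e^{ikx}$, where $\omega'(k)=v$. Then $\mathcal T(w)=O(s^{1+\theta})$ and $\int|w|^4=cs$, so $\tilde I<0$. By concavity $\tilde I'<0$, which is Definition 2.1(i). Also $\tilde I(sM)\le s^2\tilde I(M)$ for $s\ge1$. Hence $\tilde I$ is strictly subadditive.

Definition 2.1(ii) now follows as in [4]. A minimizing sequence is bounded in $X$, and its $L^4$ norms are bounded below. After translations a subsequence has a weak limit $Q\ne0$. The Brezis–Lieb lemma gives $\tilde I(M_0)\ge\tilde I(M(Q))+\tilde I(M_0-M(Q))$, which forces $M(Q)=M_0$. The convergence is then strong in $L^2$, in $L^4$, and in $X$.

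Finally, $\int|w|^4\le C(1+\mathcal T(w))$ gives $\tilde I(M)\ge-CM^2$ for small $M$. By concavity, $\lambda\to\omega^*(v)$ as $M_0\to0$. The derivative of $\omega^*$ is the inverse function of $\omega'$. So (2.2) holds for $\lambda_j=\omega^*(v_j)$ by the mean value theorem, and therefore for all small masses. ∎

## 7 Preservation of multi-particle wavepackets

In this section $\omega$ is smooth and $u$ has the data (2.1). Thus $\|u(t)\|_X^2\le C\beta$ for all $t$.

### 7.1 The period of collisions

Let $A_j(s,z)$ solve
$$i\partial_sA_j+\tfrac12\omega''(k_{*j})\partial_z^2A_j+q|A_j|^2A_j=0,\qquad A_j(0)=\Phi_j.$$
This solution is global, remains in the Schwartz class, and conserves $M,P,H_j$ [3]. In particular it is bounded in $H^1$. Put
$$z_j=\beta(x-x_j-v_jt),\qquad E_j=e^{i(k_{*j}x-\omega(k_{*j})t)}.$$
The next lemma is of the type proved in [13], [6]. We include the proof because its accuracy is needed.

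**Lemma 7.1 (finite time approximation).** *For each $T$ and $0\le t\le T\beta^{-2}$,*
$$\Big\|u(t)-\sum_j\beta\tilde A_j(t,z_j)E_j\Big\|_X\le C_T\beta^2,$$
*where $\tilde A_j(t,\cdot)=A_j(\beta^2t,\cdot)+O(\beta)$ in each Schwartz seminorm. The bounds are uniform in the positions.*

**Proof.** Write $s=\beta^2t$ and $A_j=A_j(s,z_j)$. Put
$$\vartheta_j=\sum_{l\ne j}\frac{2q}{v_j-v_l}\int_{-\infty}^{z_l}|A_l(s,z)|^2dz.$$
Let $B_j(s,z_j)$ solve
$$i\partial_sB_j+\tfrac12\omega''(k_{*j})\partial_z^2B_j+q(2|A_j|^2B_j+A_j^2\bar B_j)=\tfrac16\omega'''(k_{*j})D_z^3A_j,$$
with $B_j=-i\vartheta_j\Phi_j$ at $t=0$. On $[0,T]$ it is uniformly bounded in the Schwartz class.

For $b\ne a$ and $b\ne c$, strict convexity shows that
$$\Lambda_{abc}=\omega(k_{*a}-k_{*b}+k_{*c})-\omega(k_{*a})+\omega(k_{*b})-\omega(k_{*c})\ne0.$$
Set $\tilde A_j=A_j+\beta(B_j+i\vartheta_jA_j)$ and
$$u_{\rm ap}=\sum_j\beta\tilde A_jE_j+\beta^3\sum_{b\ne a,\,b\ne c}\frac q{\Lambda_{abc}}A_a\bar A_bA_cE_a\bar E_bE_c.$$
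Substitute this into (1.1) and expand $\omega$ by Taylor's formula. At order $\beta^3$ there are three kinds of terms. The self-interactions cancel by the equation for $A_j$. The terms $2q|A_l|^2A_jE_j$ cancel with the transport derivative of $\vartheta_j$. The remaining terms cancel with the last sum in $u_{\rm ap}$.

At order $\beta^4$, the equation for $B_j$ and $i\vartheta_j$ times the equation for $A_j$ remove all terms which decay in only one variable $z_j$. Every other term contains Schwartz functions of two different variables $z_a,z_b$. Here we use that $\partial_s\int_{-\infty}^z|A_l|^2$ is a Schwartz function, by the conservation of mass. The norm of the residual in $X$ is therefore at most
$$C_T\beta^{9/2}+C_T\beta^{7/2}\sum_{a\ne b}\langle z_a-z_b\rangle^{-2}.$$
The differences $z_a-z_b$ do not depend on $x$ and change at the rate $\beta(v_b-v_a)\ne0$. So the time integral of the residual is $O(\beta^{5/2})$.

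The initial error is $O(\beta^2)$. The function $u_{\rm ap}$ and its derivatives in $x$ are $O(\beta)$ in $L^\infty$. Hence, as long as $\|u-u_{\rm ap}\|_X\le\beta^{3/2}$, the nonlinearities of $u$ and $u_{\rm ap}$ differ by at most $C_T\beta^2\|u-u_{\rm ap}\|_X$. Gronwall's inequality gives $\|u-u_{\rm ap}\|_X\le C_T\beta^2$. The last sum in $u_{\rm ap}$ is $O(\beta^{5/2})$ in $X$. ∎

Put $t_0=T\beta^{-2}$, where $T$ will be large. On $[0,t_0]$, Lemma 7.1 shows that $U_j$ differs by $O(\beta)$ in $H^1$ from a translate of $A_j$ times a phase. So Theorem 2.2 holds on this interval for $\beta<\beta_0(T,\nu)$.

### 7.2 Estimates after the collisions

We use Section 6.1 with $\lambda_j=\omega^*(v_j)$ and with the common origin $(0,0)$. Then $\omega-L_j=\Omega_j:=\Omega_{k_{*j}}$ and $k_{*j}<\bar k_j<k_{*,j+1}$. Since $\Omega_j+\Omega_{j+1}\ge c$, for small $\varsigma$ formula (6.1) gives
$$\omega-L\ge\tfrac12\big((1-a_j)\Omega_j+a_j\Omega_{j+1}\big)\ge c\,\Omega,\qquad\Omega(\xi)=\langle\xi\rangle^{\alpha-2N}\prod_j(\xi-k_{*j})^2.\tag{7.1}$$

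Let $r>0$ be so small that the intervals $[v_j-2r,v_j+2r]$ do not meet the supports of the $\zeta_l$. Let $T\ge\max(1,2x_*/r)$. At time $t_0$ the $j$-th wavepacket is centered in $|x/t_0-v_j|\le r/2$, where $L=L_j$. By Lemma 7.1,
$$\mathcal E(t_0)=\beta^3\sum H_j(\Phi_j)+O_T(\beta^4),\qquad\mathcal W(t_0)=O_T(\beta^4).\tag{7.2}$$
Also, the mass outside the sets $|x/t_0-v_j|\le r$ is $O_T(\beta^4)$. In computing (7.2), the cross terms between the wavepackets and the error are $O_T(\beta^{9/2})$, because $\Omega_j$ vanishes to second order at $k_{*j}$. Put
$$\Sigma_r=\bigcup_j\,[v_j-r,v_j+r]\times\{k_{*j}\}.$$

**Lemma 7.2 (localization in phase space).** *Suppose that $\mathcal E\le C_4\beta^3$ on $[t_0,t_1]$, and that $\beta<\beta_0(T)$. Then on this interval*
$$|\mathcal E|+|\mathcal Q|+[\Omega]\le C\beta^3,\qquad\|u\|_{L^\infty}\le C\beta.$$
*Moreover $|[s]|\le C_s\beta^3$ for each real $s\in S$ which vanishes near $\Sigma_r$. The constants do not depend on $T$ or $t_1$.*

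**Proof.** The error in (3.3) is at most $C\beta/t\le C\beta^3/T$. So (7.1) gives $[\Omega]\le C\mathcal Q+C\beta^3$. Apply (3.2) with $s$ a large multiple of $\beta$. This gives
$$\Big|\int F(|u|^2)\Big|\le C\beta\|u\|_{L^\infty}^2\le\tfrac12\mathcal Q+C\beta^3,$$
and the first assertions follow.

Let $\phi_0(s)=se^{-1/s}$ for $s>0$ and $\phi_0(s)=0$ otherwise. Then $\phi_0\le s\phi_0'$ and $0\le\phi_0'\le C$. The points $\omega'(\bar k_l)$ divide the line into $N$ intervals. On the interval containing $v_j$ put $\phi(y)=\phi_0(|y-v_j|-r)$. Modify $\phi$ near the division points, where $a_l=1/2$, so that it is smooth and positive there. We claim that
$$\phi(y)+(\omega'(\xi)-y)\phi'(y)\le C_r(\omega-L).\tag{7.3}$$
Near the division points $\omega-L\ge c\langle\xi\rangle^\alpha$, by (7.1). Elsewhere on the $j$-th interval, the left side is at most $C(|\omega'(\xi)-v_j|-r)^+\le C_r\Omega_j$, while $\omega-L\ge\Omega_j/4$. This proves (7.3).

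Fix $t'\in[t_0,t_1]$. For $t\le t'$ put $\lambda=t/t'$ and $\Theta=\lambda\phi/(1+\lambda\phi)$. Then
$$t\frac d{dt}[\Theta]=\Big[\frac{\lambda\big(\phi+(\omega'-y)\phi'\big)}{(1+\lambda\phi)^2}\Big]+O(\beta/t).$$
These symbols are uniformly bounded in $S$, since $\phi-y\phi'$ is bounded with all its derivatives. By (7.3) and (3.3), the right side is at most $C_r(\beta^3t/t'+\beta/t)$. At $t_0$ we have $[\Theta]\le\beta^3$. Integration against $dt/t$ gives $[\phi/(1+\phi)]\le C_r\beta^3$ at time $t'$.

Finally, a symbol which vanishes near $\Sigma_r$ satisfies $|s|\le C_s(\omega-L+\phi/(1+\phi))$. One more application of (3.3) completes the proof. ∎

### 7.3 Proof of Theorem 2.2 and Corollary 2.3

*Step 1: the global bound.* Fix an admissible $r$ and let $\nu\le1$. Take $m=A\beta^3$ and $B=C\beta$. Then $\delta_0=(C/AT)^{1/3}$.

Suppose that $\mathcal D\le m$ on $[t_0,t_1]$. If $T$ is large in terms of $A$ and $\nu$, and $\beta$ is small, then $Cm(m+\delta_0)\le\nu\beta^3/4$. Lemma 6.1 and (7.2) give
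$$\mathcal E(t)\le\beta^3\Big(\sum H_j(\Phi_j)+\frac\nu2\Big).\tag{7.4}$$
So Lemma 7.2 applies, with constants independent of $A$ and $T$. It gives $|\mathcal E|\le C\beta^3$. With $s=\zeta_j^2\langle\xi\rangle^\alpha$ it also gives $\mathcal W\le C\beta^3$.

The second inequality of Lemma 6.1 now yields $\mathcal D\le C_5\beta^3$, where $C_5$ is independent of $A$ and $T$. Choose $A=2C_5$. By continuity, the bound $\mathcal D\le m$, inequality (7.4) and the conclusions of Lemma 7.2 hold for all $t\ge t_0$.

*Step 2: wavenumbers and positions.* Assertion (i) follows from $[\Omega]\le C\beta^3$. Indeed, outside the sets $|\xi-k_{*j}|\le\beta^{1/2}$ we have $\Omega\ge c\beta$, and the integral of $1/\Omega$ is $O(\beta^{-1/2})$.

Let $0\le\pi_j(\xi)\le1$ be cutoffs equal to one near $k_{*j}$. We take their supports disjoint from each other and from the intervals $[\bar k_l-\varsigma,\bar k_l+\varsigma]$. Let $\chi_j(y)$ equal one near $[v_j-r,v_j+r]$ and be supported in $|y-v_j|\le2r$. The symbol $(\pi_j-\chi_j)^2$ vanishes near $\Sigma_r$. Hence
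$$\|u_j-\chi_j(x/t)u\|_{L^2}\le C_r\beta.\tag{7.5}$$
For $t\ge t_0$ we have $|x_j|\le rt$. So (7.5) with $r\le\nu/3$, and $T$ increased accordingly, proves (iii).

*Step 3: masses and momenta.* Put $a_0=1$ and $a_N=0$, and let $p(\xi)$ be an affine function. Since $\mathcal D\le C\beta^3$, the quantity $[(a_{j-1}-a_j)p]$ changes by $O(\beta^3)$ on $[t_0,\infty)$. The symbol $(a_{j-1}-a_j-\pi_j)p$ vanishes near $\Sigma_r$. Hence $[\pi_jp]$ also changes by $O(\beta^3)$.

Take $p=1$ and $p=\xi-k_{*j}$. Since $[\Omega]\le C\beta^3$, the corresponding quantities equal $\beta M(U_j)+O(\beta^2)$ and $\beta^2P(U_j)+O(\beta^{5/2})$. This proves the first inequality in (ii).

*Step 4: energy.* We have
$$L(y,\xi)=L_1(\xi)+\sum_l(v_{l+1}-v_l)\int_{\omega'(k)<y}\psi_l(k)(\xi-k)\,dk.$$
For $\xi\in\operatorname{supp}\pi_j$, the integrands are nonnegative when $l<j$ and nonpositive when $l\ge j$. Hence $L(y,\xi)\le L_j(\xi)$ there, and $\omega-L\ge\sum\pi_j\Omega_j$ everywhere. By (3.3) and Taylor's formula,
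$$\mathcal Q\ge\beta^3\Big(\sum_j\tfrac12\omega''(k_{*j})\|U_j'\|_{L^2}^2-\frac CT-C\beta^{1/2}\Big).$$
The supports of the $\chi_j$ are disjoint. So (i), (7.5) and $\|u\|_{L^\infty}\le C\beta$ give
$$\int F(|u|^2)=\frac q2\,\beta^3\sum_j\int|U_j|^4+O(\beta^{13/4}).$$
With (7.4), large $T$ and small $\beta$, this is the second inequality in (ii). Theorem 2.2 is proved. ∎

For Corollary 2.3 we use the theorem of Cazenave and Lions [4], [3]. The function $\Phi_j$ is the only minimizer of $H_j$ with its mass, up to translation and phase. Every sequence whose mass and energy tend to those of $\Phi_j$ approaches this orbit in $H^1$.

The minimum depends continuously on the mass. So (ii) forces each $H_j(U_j)$ to tend to $H_j(\Phi_j)$ as $\beta\to0$, uniformly in $t$. Thus $U_j$ is uniformly close in $H^1$ to the orbit of $\Phi_j$. The estimate in $L^\infty$ follows from (i), and the estimate of the positions from (iii). ∎

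## References

[1] A. Babin, A. Figotin, *Nonlinear dynamics of a system of particle-like wavepackets*, arXiv:math/0611656.

[2] L. Bugiera, E. Lenzmann, A. Schikorra, J. Sok, *On symmetry of traveling solitary waves for dispersion generalized NLS*, arXiv:1908.06771.

[3] T. Cazenave, *Semilinear Schrödinger Equations*, AMS, 2003.

[4] T. Cazenave, P.-L. Lions, *Orbital stability of standing waves for some nonlinear Schrödinger equations*, Comm. Math. Phys. 85 (1982).

[5] G. Chen, A. Moutinho, *Asymptotic stability of multi-solitons for 1d supercritical NLS*, arXiv:2509.03637.

[6] M. Chirilus-Bruckner, C. Chong, G. Schneider, H. Uecker, *Separation of internal and interaction dynamics for NLS-described wave packets with different carrier waves*, J. Math. Anal. Appl. 347 (2008).

[7] A. Contreras, D. Pelinovsky, *Stability of multi-solitons in the cubic NLS equation*, arXiv:1307.2975.

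[8] G. M. Graf, *Asymptotic completeness for N-body short-range quantum systems: a new proof*, Comm. Math. Phys. 132 (1990).

[9] Y. Hong, Y. Sire, *A new class of traveling solitons for cubic fractional nonlinear Schrödinger equations*, arXiv:1501.01415.

[10] M. Ifrim, D. Tataru, *Global solutions for 1D cubic defocusing dispersive equations: Part I*, arXiv:2205.12212.

[11] M. Ifrim, D. Tataru, *Long time solutions for 1D cubic dispersive equations, Part II: the focusing case*, arXiv:2210.17007.

[12] M. Ifrim, D. Tataru, *Global solutions for 1D cubic defocusing dispersive equations, Part IV: general dispersion relations*, arXiv:2410.10052.

[13] P. Kirrmann, G. Schneider, A. Mielke, *The validity of modulation equations for extended systems with cubic nonlinearities*, Proc. Roy. Soc. Edinburgh Sect. A 122 (1992).

[14] Y. Martel, F. Merle, T.-P. Tsai, *Stability in $H^1$ of the sum of K solitary waves for some nonlinear Schrödinger equations*, Duke Math. J. 133 (2006).

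[15] I. Naumkin, P. Raphaël, *On small travelling waves to the mass critical fractional NLS*, arXiv:1712.04484.

[16] T. Tao, *Global regularity of wave maps II. Small energy in two dimensions*, Comm. Math. Phys. 224 (2001).

[17] M. Zworski, *Semiclassical Analysis*, AMS, 2012.
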